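\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\X}{{\mathcal X}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\Zc}{{\mathcal Z}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\A}{{\mathbf A}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\G}{{\mathbf G}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\La}{\Lambda}
\newcommand{\pD}{{}^{\rm p}\!D}
\newcommand{\pH}{{}^{\rm p}\!H}
\newcommand{\pt}{{}^{\rm p}\tau}
\newcommand{\Perv}{{\rm Perv}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Bun}{{\rm Bun}}
\newcommand{\Shv}{{\rm Shv}}
\newcommand{\Ind}{{\rm Ind}\,}
\newcommand{\codim}{{\rm codim}\,}
\newcommand{\into}{\hookrightarrow}
\newcommand{\les}{\leqslant}
\newcommand{\ges}{\geqslant}
\newcommand{\nin}{\par\noindent}
\newcommand{\bs}{\par\bigskip}
\newcommand{\ms}{\par\medskip}
\newcommand{\sk}{\par\smallskip}

\begin{document}
\title[Perverse sheaves on Artin stacks]{On the derived category of perverse sheaves on Artin stacks}
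\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We extend Beilinson's theorem on the derived category of perverse sheaves to a class of Artin stacks containing all smooth good stacks with affine diagonal, such as the stack of $G$-bundles on a curve of genus at least two for $G$ semisimple. Over $\C$ our numerical condition is also necessary if the stabilizers are reductive. For finite coefficients we give a necessary and sufficient local criterion with no restriction on the stabilizers beyond affineness of the diagonal.
\end{abstract}
\maketitle
\centerline{\bf Introduction}
\bs\nin
Let $\X$ be an Artin stack of finite type with affine diagonal over an algebraically closed field $k$, and $\La$ be a field. Let $D(\X)$ be the category of bounded constructible complexes with coefficients in $\La$, and $\Perv(\X)$ be its perverse heart. We allow classical sheaves, \'etale sheaves, and mixed Hodge modules, see (1.1). The problem is to find the stacks with the following property:
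\ms\nin
(B)\, The realization functor $D^b\Perv(\X)\to D(\X)$ is an equivalence.
\ms
For $\X=[Y/G]$ this asks whether the equivariant derived category is the derived category of equivariant perverse sheaves. Beilinson [Be1] proved (B) for schemes. It fails for $B\G_m$, as is pointed out in [LO]. We show that stabilizers of positive dimension do no harm if they occur only in sufficiently large codimension.
\sk
For $x\in\X(k)$, set $h(x):=\dim{\rm Lie}\,\Aut(x)$. If $k=\C$, let $r(x)\les h(x)$ be the dimension of the quotient of $\Aut(x)$ by its unipotent radical. Let $\delta(x)$ be the largest integer $m$ such that the constant sheaf belongs to $\pD^{\ges m}$ on an open neighborhood of $x$. For an irreducible closed substack $\Zc$, denote by $h(\Zc)$, $r(\Zc)$, $\delta(\Zc)$ the values at a general point of $\Zc$. Consider the conditions:
\ms\nin
(C1)\, $\dim\Zc+h(\Zc)\les\delta(\Zc)$ for every irreducible closed substack $\Zc\subset\X$.
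\ms\nin
(C2)\, $\dim\Zc+r(\Zc)\les\delta(\Zc)$ for every irreducible closed substack $\Zc\subset\X$.
\ms
If $\X$ is smooth, or is a local complete intersection, then $\delta(x)=\dim_x\X$, and (C1) becomes
$$\codim\{x\mid h(x)\ges i\}\ges i\quad\hbox{for all }i.$$
For smooth stacks in characteristic $0$ this is the definition of a {\it good} stack in [BD, 1.1.1].
\bs\nin
{\bf Theorem 1.} {\it Condition {\rm (C1)} implies {\rm (B)}, for each of the coefficient theories in $(1.1)$.}
\bs\nin
{\bf Theorem 2.} {\it For classical sheaves on complex stacks, {\rm (B)} implies {\rm (C2)}. Hence {\rm (B)} is equivalent to {\rm (C1)} if all the stabilizers are reductive.}
\bs
In general (C1) is not necessary and (C2) is not sufficient, see (4.7). For finite coefficients the gap is closed as follows. For a point $y$ of a scheme $X$, not necessarily closed, let $X_{(y)}$ be the strict henselization, and $\dim y$ be the dimension of the closure of $y$.
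\bs\nin
{\bf Theorem 3.} {\it Consider \'etale sheaves with $\La$ finite. Let $X\to\X$ be a smooth surjection of constant relative dimension from an affine scheme, and $\omega_X$ be the dualizing complex. Then {\rm (B)} holds if and only if, for all points $y,z$ of $X$,
$$H^i\bigl(X_{(y)}\times_{\X}X_{(z)},\,pr_2^*\,\omega_X\bigr)=0\quad\hbox{for }\,i>-\dim y-\dim z.$$
For $\X$ smooth this reads $H^i(X_{(y)}\times_{\X}X_{(z)},\La)=0$ for $i>\codim y+\codim z$.}
\bs
Earlier results of this type concern finite groups [BL] and sheaves constructible along a stratification by affine spaces [BGS, 3.3.2]. For quasi-coherent $\mathcal D$-modules the role of goodness is familiar from [BD]: if the moment map is flat, then ${\mathcal D}/{\mathcal D}{\mathfrak g}$ is resolved by its Koszul complex. This module is holonomic only if there are finitely many orbits, so the argument does not apply to perverse sheaves when the orbits have moduli. To our knowledge no general criterion for (B) was known. We combine Beilinson's theorem with its analogue for the ordinary $t$-structure, due to Nori [No], and with the fact that any constructible sheaf on an affine scheme is a quotient of a sheaf built from extensions by zero of local systems.
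\ms\nin
{\bf Corollary 1.} {\it Let a linear algebraic group $G$ act on a complex variety $Y$.
\sk\nin
{\rm (i)} If $Y$ is smooth and the moment map $T^*Y\to{\mathfrak g}^*$ is flat, then $D^b\Perv_G(Y)\to D^b_G(Y)$ is an equivalence for every field $\La$. The same holds for mixed Hodge modules.
\sk\nin
{\rm (ii)} Let $G$ be a torus, and consider classical sheaves. If $Y$ is smooth and connected, this functor is an equivalence exactly when the generic stabilizer is finite. If $Y$ is a toric variety with torus $G$, it is an equivalence exactly when $\La_Y[\dim Y]$ is perverse.}
\ms\nin
{\bf Corollary 2.} {\it Let $G\ne1$ be a connected reductive group, and $\Bun_G$ be the stack of $G$-bundles on a connected smooth projective complex curve of genus $g$. For classical sheaves, {\rm (B)} holds on all open substacks of finite type of $\Bun_G$ if and only if $G$ is semisimple and $g\ges2$. In this case the bounded below part of the ind-constructible category $\Shv(\Bun_G)$ is the bounded below derived category of its perverse heart.}
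\bs\bs
\centerline{\bf 1. Preliminaries}
\bs\nin
{\bf 1.1.~Coefficients.} We work in one of the following settings.
\sk\nin
(a) {\it Classical sheaves}: $k=\C$, $\La$ is any field, and the sheaves are algebraically constructible for the classical topology.
\sk\nin
(b) {\it \'Etale sheaves}: $\La$ is a finite extension of ${\mathbf F}_\ell$ or $\Q_\ell$ with $\ell$ invertible in $k$, see [LO].
\sk\nin
(c) {\it Mixed Hodge modules}: $k=\C$, $\La=\Q$, and $D(\X)$ is the bounded constructible category of [Sa1], extended to stacks in [Tu2]. Here $\Perv(\X)$ is the category of mixed Hodge modules.
\sk
All functors are derived. By a {\it sheaf} we mean an object in the heart of the ordinary $t$-structure of $D(\X)$ (see [Tu1] in case (c)). The ordinary and perverse cohomology functors are denoted by $\Hc^m$ and $\pH^m$. In case (c) a local system is a sheaf whose underlying sheaf is locally constant, and exactness statements are checked on the underlying complexes.
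\sk
If $p$ is smooth of relative dimension $d$, then $p^*[d]$ is perverse $t$-exact. We have $K\in\pD^{\les0}$ if and only if $\dim{\rm supp}\,\Hc^mK\les-m$ for all $m$. Dimensions are those of stacks and may be negative, and $\dim\emptyset=-\infty$. For an affine morphism $f$, Artin's theorem [BBD, 4.1] says that
$$f_*\,\pD^{\les0}\subset\pD^{\les0},\qquad f_!\,\pD^{\ges0}\subset\pD^{\ges0}.
\leqno(1.1.1)$$
\ms\nin
{\bf 1.2.~Lemma.} {\it Let $D$ be a triangulated category with a bounded $t$-structure with heart $\mathcal A$ and a realization functor $D^b{\mathcal A}\to D$. The following are equivalent.
\sk\nin
{\rm (i)} The realization functor is an equivalence.
\sk\nin
{\rm (ii)} Any $K\in D^{\ges0}$ has a morphism to an object of $\mathcal A$ which is injective on $H^0$.
\sk\nin
{\rm (iii)} For any morphism $K\to N$ with $K\in D^{\ges1}$ and $N\in{\mathcal A}$, there is a monomorphism $N\into N'$ in $\mathcal A$ such that the composition $K\to N'$ vanishes.}
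\ms\nin
{\it Proof.} Under (i), represent $K$ by a complex $K^0\to K^1\to\cdots$ and project it to $K^0$. This gives (ii). Assume (ii), and let $C$ be the cone of a morphism $K\to N$ as in (iii). Then $C\in D^{\ges0}$ and $N\to H^0C$ is injective, so we get (iii) by applying (ii) to $C$. Finally, (iii) for $K=M[-i]$ with $M\in{\mathcal A}$, $i>0$ is the effaceability criterion for (i), see [BBD, 3.1.16], [Be1, 1.4].
\ms\nin
{\bf 1.3.~The case of affine schemes.} Let $X$ be an affine scheme of finite type over $k$. We use the following two theorems.
\ms\nin
(T1)\, $D(X)$ is the bounded derived category of $\Perv(X)$.
\ms\nin
(T2)\, $D(X)$ is the bounded derived category of the category of sheaves on $X$.
\ms
The first is [Be1, 1.3] in cases (a), (b), and is the definition in case (c). The second is [No, Th.~3] in case (a), [Ba, Th.~1.1] in case (b), and [Tu1, Cor.~2.19] in case (c).
\ms\nin
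{\bf 1.4.~Lemma.} {\it For $x\in\X(k)$ there is a smooth morphism $s:S\to\X$ of relative dimension $h(x)$ from an affine scheme, such that $s(S)$ contains $x$ and the constant sheaf on $s(S)$ belongs to $\pD^{\ges\delta(x)}$.}
\ms\nin
{\it Proof.} Take a smooth morphism $X\to\X$ of relative dimension $d$ from an affine scheme, and $y\in X(k)$ over $x$. The fiber $X_x$ is smooth of dimension $d$, and the fiber of $X_x\to X$ over $y$ is isomorphic to $\Aut(x)$. So the differential of $X_x\to X$ at a point $y'$ over $y$ has rank $d-h(x)$. Choose $d-h(x)$ functions on $X$ vanishing at $y$ whose pull-backs to $X_x$ have independent differentials at $y'$. By the fiberwise Jacobian criterion their zero locus is smooth over $\X$ of relative dimension $h(x)$ near $y$. Take for $S$ a small affine neighborhood of $y$ in this locus.
\ms\nin
{\bf 1.5.~Null systems.} A filtered inductive system $(M_\alpha)$ in an abelian category is called {\it null} if for each $\alpha$ some transition morphism $M_\alpha\to M_\beta$ vanishes. Null systems are stable under subobjects, quotients and extensions.
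\sk
Let $(F_\alpha)$ be a filtered inductive system in $D(\X)$ whose cohomology lies in a range of degrees independent of $\alpha$. Consider the conditions:
\ms\nin
(N1)\, The system $(\pH^jF_\alpha)$ is null for every $j>0$.
\ms\nin
(N2)\, For any $\alpha$, $m$, the image of some transition morphism $\Hc^mF_\alpha\to\Hc^mF_\beta$ has support of dimension $\les-m$.
\ms\nin
For \'etale sheaves on a scheme with $\La$ finite, consider also the condition on geometric stalks:
\ms\nin
(N3)\, $\varinjlim\,(\Hc^mF_\alpha)_y=0$ for every point $y$ and every $m>-\dim y$.
\ms\nin
{\bf 1.6.~Lemma.} {\it Condition {\rm (N2)} implies {\rm (N1)}. In the setting of {\rm (N3)} the three conditions are equivalent.}
\ms\nin
{\it Proof.} If $E$ is an image as in (N2), then $E[-m]\in\pD^{\les0}$. So (N2) implies that the systems $\pH^j((\Hc^mF_\alpha)[-m])$ are null for $j>0$. We get (N1) from the long exact sequences of the finitely many ordinary truncation triangles.
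\sk
Assume (N1), and let $m>-\dim y$. The system of stalks $\Hc^m((\pH^jF_\alpha)[-j])_y$ is zero for $j\les0$ and null for $j>0$. So (N3) follows by using the perverse truncation triangles.
\sk
Assume (N3). Constructible sheaves are noetherian, so we can choose $\beta$ for which the kernel of $\Hc^mF_\alpha\to\Hc^mF_\beta$ is largest. The image then embeds in the inductive limit. Its stalks vanish at all $y$ with $\dim y>-m$, which gives (N2).
\bs\bs
\centerline{\bf 2. Special sheaves}
\bs\nin
{\bf 2.1.~Definition.} A sheaf on a scheme $S$ is called {\it special} if it is a finite successive extension of sheaves $j_!L$, where $j:U\into S$ is an affine open immersion and $L$ is a local system on $U$.
\sk
Special sheaves are stable under extensions and under arbitrary pull-backs. Tensoring with a local system is perverse $t$-exact, so (1.1.1) gives
$$\La_S\in\pD^{\ges e}\ \Longrightarrow\ P\in\pD^{\ges e}\ \hbox{ for every special sheaf $P$ on $S$.}
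\leqno(2.1.1)$$
\ms\nin
{\bf 2.2.~Proposition.} {\it Let $S$ be an affine scheme of finite type over $k$. For any $F\in D(S)$ and any integer $a$, there is a special sheaf $P$ with a morphism $P[-a]\to F$ which is surjective on $\Hc^a$.}
\ms\nin
{\it Proof.} By (T2) and the dual of (1.2)(ii), applied to $\tau_{\les a}F$, there is such a morphism with $P$ an arbitrary sheaf. So it suffices to show that any sheaf $F$ on $S$ is a quotient of a special sheaf. By a closed embedding we may assume $S=\A^n$. We use induction on $n$, the case $n=0$ being trivial.
\sk
Choose a nonconstant polynomial $g$ such that $F$ is a local system on $\{g\ne0\}$. Let $j$ be the inclusion of this open set, $i$ be that of $\{g=0\}$, and put $E:=i_*i^*F$. Take a linear projection $\pi:\A^n\to\A^{n-1}$ which is finite on $\{g=0\}$. Then $\pi_*E$ is a sheaf. The morphism $\pi^*\pi_*E\to E$ is surjective, since its stalk at $x$ is the projection
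$$\textstyle\bigoplus_{\pi(x')=\pi(x)}E_{x'}\to E_x.$$
By induction $\pi_*E$ is a quotient of a special sheaf $Q$, and we get a surjection $\pi^*Q\to E$. The fiber product $P:=F\times_E\pi^*Q$ surjects onto $F$. It is special by the exact sequence
$$0\to j_!j^*F\to P\to\pi^*Q\to0.$$
\ms\nin
{\bf 2.3.~Proposition.} {\it Let $f:Z\to S$ and $q:Z\to X$ be morphisms of affine schemes of finite type over $k$. Assume that $q$ is smooth of relative dimension $h$, and that $\La_Z\in\pD^{\ges e}$. Then, for $N\in\Perv(X)$ and $a>2h-e$, there is a monomorphism $N\into N'$ in $\Perv(X)$ inducing the zero morphism}
$$\Hc^a(f_*q^*N)\to\Hc^a(f_*q^*N').$$
\ms\nin
{\it Proof.} By (2.2) there is a morphism $u:P[-a]\to f_*q^*N$, surjective on $\Hc^a$, with $P$ special. Since $q^!=q^*(h)[2h]$, it corresponds by adjunction to a morphism
$$v:q_!f^*P(h)[2h-a]\to N.$$
The sheaf $f^*P$ is special and $q$ is affine. So (2.1.1) and (1.1.1) give
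$$q_!f^*P(h)[2h-a]\in\pD^{\ges e+a-2h}\subset\pD^{\ges1}.
\leqno(2.3.1)$$
By (T1) and (1.2)(iii), some monomorphism $N\into N'$ annihilates $v$. By adjunction the composition of $u$ with $f_*q^*N\to f_*q^*N'$ vanishes. The assertion follows, since $\Hc^au$ is surjective.
\ms\nin
{\bf 2.4.~Remark.} The use of a projection which is finite on the singular locus is taken from [No]. For perverse sheaves and Hodge modules, the method of presenting an object inductively as a subquotient of extensions by zero of local systems appears in [Be2] and [Sa2, Prop.~4.5]. Here we need quotients for the {\it ordinary} $t$-structure, together with the {\it perverse} estimate (2.1.1).
\bs\bs
\centerline{\bf 3. Direct images from an atlas}
\bs\nin
{\bf 3.1.~Notation.} Fix a smooth surjection $p:X\to\X$ of constant relative dimension $d$ with $X$ an affine scheme. The morphism $p$ is affine, since the diagonal of $\X$ is. Put
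$$p^\dagger:=p^*[d],\qquad p_\dagger:=p_*[-d].$$
The functor $p^\dagger$ is perverse $t$-exact and faithful on perverse sheaves, and $p_\dagger$ is its right adjoint. Together with (1.1.1) this gives
$$p_\dagger N\in\pD^{[0,d]}\quad\hbox{for }N\in\Perv(X).
\leqno(3.1.1)$$
In particular the ordinary cohomology of $p_\dagger N$ lies in a range of degrees independent of $N$. Note also that if $p^\dagger K\to N$ is injective on $\pH^0$, then so is its adjoint $K\to p_\dagger N$, because the former factors through $p^\dagger p_\dagger N$.
\ms\nin
{\bf 3.2.~Proposition.} {\it The following are equivalent.
\sk\nin
{\rm (i)} $\X$ satisfies {\rm (B)}.
\sk\nin
{\rm (ii)} Any $N\in\Perv(X)$ has a monomorphism $N\into N'$ such that $p_\dagger N\to p_\dagger N'$ factors through a perverse sheaf.
\sk\nin
{\rm (iii)} Any $N\in\Perv(X)$ has a monomorphism $N\into N'$ such that $p_\dagger N\to p_\dagger N'$ is zero on $\pH^j$ for all $j>0$.}
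\ms\nin
{\it Proof.} Assume (i). By (1.2)(ii) there is a distinguished triangle $C\to p_\dagger N\to M$ with $M$ perverse and $C\in\pD^{\ges1}$. By (T1) and (1.2)(iii), the adjoint morphism $p^\dagger C\to N$ is annihilated by a monomorphism $N\into N'$. Then $C\to p_\dagger N'$ vanishes, and $p_\dagger N\to p_\dagger N'$ factors through $M$. So (ii) holds, and it clearly implies (iii).
\sk
Assume (iii). We verify (1.2)(ii) for $K\in\pD^{\ges0}(\X)$. By (T1) there is a morphism $p^\dagger K\to N_0$, injective on $\pH^0$, with $N_0$ perverse. Choose $N_0\into N_1\into\cdots\into N_d$ with each step as in (iii), and put $F_i:=p_\dagger N_i$. For $j>0$ the composition
$$\pt_{\les j}F_i\to\pt_{\les j}F_{i+1}\to(\pH^jF_{i+1})[-j]$$
vanishes, so the first morphism factors through $\pt_{\les j-1}F_{i+1}$. By (3.1.1) and induction, $F_0\to F_d$ factors through $\pt_{\les0}F_d=\pH^0F_d$. Hence so does $K\to F_d$, which is injective on $\pH^0$. This gives the required morphism $K\to\pH^0F_d$.
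\ms\nin
{\bf 3.3.~Injective objects.} The category $\Ind\Perv(X)$ has enough injectives. Write an injective object $I$ as the filtered union of its subobjects $N_\alpha\in\Perv(X)$. For any monomorphism $N_\alpha\into N'$ in $\Perv(X)$, some transition morphism $N_\alpha\to N_\beta$ factors through $N'$. So (3.2)(iii) is equivalent to the condition:
$$\hbox{The system $(p^*p_*N_\alpha)$ satisfies (N1) for every injective $I$.}
\leqno(3.3.1)$$
Moreover, for $A\in D(X)$ the natural morphism
$$\varinjlim\Hom(A,N_\alpha)\to\Hom(\pH^0A,I)
\leqno(3.3.2)$$
is bijective. Indeed, both sides are cohomological functors of $A$, so we may assume $A=M[i]$ with $M$ perverse. The case $i\ges0$ is clear. For $i<0$ the left side vanishes by (T1) and (1.2)(iii).
\ms\nin
{\bf 3.4.~Lemma.} {\it In case {\rm (a)} of $(1.1)$, let $L$ be a connected reductive subgroup of $\Aut(x)$, and $\iota:BL\to\X$ be the induced morphism. Then, for $N\in D(X)$, we have $H^a(BL,\iota^*p_*N)=0$ for $a\gg0$.}
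\ms\nin
{\it Proof.} By [AHR, Th.~1.2] there are an affine scheme $S$ with an action of $L$, a fixed point of $S$, and a smooth affine morphism $g:[S/L]\to\X$ whose restriction to the fixed point is $\iota$. The fiber product $X':=[S/L]\times_\X X$ is an affine scheme. By smooth base change $g^*p_*N=p'_*N'$, where $p':X'\to[S/L]$ is the projection and $N'$ is the pull-back of $N$.
\sk
The ring $R:=H^\bullet(BL,\La)$ acts on $p'_*N'$ through $H^\bullet(X',\La)$. So the elements of $R$ of large degree act by zero on $p'_*N'$, and hence on $V:=H^\bullet(BL,\iota^*p_*N)$. On the other hand $R$ is a finitely generated algebra, see [Qu, \S2]. The cohomology sheaves of $\iota^*p_*N$ are constant, as $L$ is connected, so $V$ is a finitely generated $R$-module. Thus $V$ is finite-dimensional.
\bs\bs
\centerline{\bf 4. Proof of the main theorems}
\bs\nin
{\bf 4.1.~Proof of Theorem~1.} The function $h$ is upper semicontinuous and $\delta$ is lower semicontinuous. Hence
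$$\Y_m:=\{x\mid h(x)-\delta(x)\ges m\}$$
is closed. Applying (C1) to its irreducible components, we get
$$\dim\Y_m\les-m.
\leqno(4.1.1)$$
\sk
Let $N\in\Perv(X)$ and $x\notin\Y_m$. Take $s:S\to\X$ as in (1.4). The fiber product $Z:=S\times_\X X$ is an affine scheme. Let $f$, $q$ be its projections to $S$, $X$. Then $q$ is smooth of relative dimension $h:=h(x)$. Since $Z$ is smooth over $s(S)$ of relative dimension $h+d$, we have $\La_Z\in\pD^{\ges e}$ with $e:=\delta(x)+h+d$. Smooth base change and the condition $x\notin\Y_m$ give respectively
$$s^*\Hc^m(p_\dagger N)=\Hc^{m-d}(f_*q^*N),\qquad m-d>2h-e.
\leqno(4.1.2)$$
By (2.3) there is a monomorphism $N\into N'$ such that $\Hc^m(p_\dagger N)\to\Hc^m(p_\dagger N')$ vanishes on $s(S)$.
\sk
The complement of $\Y_m$ is covered by finitely many such open sets, and only finitely many $m$ occur by (3.1.1). Repeating the construction finitely many times, we obtain $N\into N_1$ such that, for every $m$, the image of $\Hc^m(p_\dagger N)\to\Hc^m(p_\dagger N_1)$ is supported on $\Y_m$. Continuing with $N_1$, we get a sequence
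$$N=N_0\into N_1\into N_2\into\cdots$$
for which $(p_\dagger N_i)$ satisfies (N2) by (4.1.1). It satisfies (N1) by (1.6). So $N\into N_i$ has the property (3.2)(iii) for $i\gg0$, and (B) follows.
\ms\nin
{\bf 4.2.~Proof of Theorem~2.} Property (B) passes to open substacks: for an open immersion $j$, apply (1.2)(ii) to $j_*K$ and restrict. Fix $\Zc$, and put $m:=\delta(\Zc)$, $r:=r(\Zc)$. After replacing $\X$ by an open substack meeting $\Zc$, we may assume
$$K:=\La_\X[m]\in\pD^{\ges0},\qquad\Zc\subset{\rm supp}\,\pH^0K.$$
Take $p^\dagger K\to N_0$ injective on $\pH^0$ with $N_0$ perverse. By (3.2)(ii) there is a sequence $N_0\into N_1\into\cdots$ such that, with $F_i:=p_\dagger N_i$, each $F_i\to F_{i+1}$ factors through a perverse sheaf $M_i$. The induced morphisms $u_i:K\to F_i$ are injective on $\pH^0$.
\sk
Since $\C$ is uncountable, there is $x\in\Zc(\C)$ with $r(x)=r$ at which the stalks of all the $M_i$ lie in degrees $\les-\dim\Zc$. Let $L$ be a Levi subgroup of the identity component of $\Aut(x)$, and $\iota:BL\to\X$ be as in (3.4). Set
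$$V_i^a:=H^a(BL,\iota^*F_i),\qquad W_i^a:=(\Hc^aF_i)_x,$$
and let $V^a$, $W^a$ be their inductive limits over $i$. By the choice of $x$,
$$W^a=0\quad\hbox{for }a>-\dim\Zc.
\leqno(4.2.1)$$
\sk
The $u_i$ define compatible classes in $V_i^{-m}$, and their images in $W_i^{-m}$ are nonzero. Indeed, otherwise the class $p^*u_i\in H^{-m}(X,p^*F_i)$ would vanish on a classical neighborhood of a point over $x$. The morphism $p^*u_i$ would then be zero there. This is impossible, since $\pH^0u_i$ is injective and $x\in{\rm supp}\,\pH^0K$. We conclude that
$$V^{-m}\ne0.
\leqno(4.2.2)$$
\sk
Let $\pi:pt\to BL$ be the natural morphism. We have $\pi_*\pi^*\iota^*F_i=\iota^*F_i\otimes\pi_*\La$, and $\Hc^b\pi_*\La$ is constant with stalk $H^b(L,\La)$. So there are spectral sequences, compatible as $i$ varies,
$$E_2^{a,b}=V_i^a\otimes H^b(L,\La)\Longrightarrow W_i^{a+b}.
\leqno(4.2.3)$$
The group $L$ is homotopy equivalent to a compact connected Lie group of real dimension $r$. Thus $H^r(L,\La)=\La$ and $H^b(L,\La)=0$ for $b>r$. By (3.4) there is a largest $t_i$ with $V_i^{t_i}\ne0$, and (4.2.3) gives $W_i^{t_i+r}\cong V_i^{t_i}\ne0$. So the $t_i$ are bounded above by (3.1.1).
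\sk
Consequently there is a largest $t$ with $V^t\ne0$, and $t\ges-m$ by (4.2.2). The inductive limit of (4.2.3) gives $W^{t+r}\ne0$. By (4.2.1) we get $-m+r\les t+r\les-\dim\Zc$, which is (C2). If the stabilizers are reductive, then $r=h$, and the last assertion follows from Theorem~1.
\ms\nin
{\bf 4.3.~Proof of Theorem~3.} By (3.2), (3.3.1) and (1.6), property (B) is equivalent to the vanishing of
$$\varinjlim_\alpha\,\Hc^m(p^*p_*N_\alpha)_y
\leqno(4.3.1)$$
for all injective $I=\bigcup N_\alpha$, all points $y$ of $X$, and all $m>-\dim y$. For an affine \'etale neighborhood $U$ of $y$, let $q_U:U\times_\X X\to X$ be the second projection, and put $A_U:=q_{U!}\,q_U^!\La_X$. Since $q_U$ is smooth,
$$H^m(U,p^*p_*N)=H^m(U\times_\X X,q_U^*N)=\Hom(A_U,N[m]).$$
By (3.3.2), the group (4.3.1) is therefore
$$\varinjlim_U\,\Hom(\pH^{-m}A_U,I).$$
This vanishes for all injective $I$ if and only if, for each $U$, some transition morphism $\pH^{-m}A_{U'}\to\pH^{-m}A_U$ is zero. (For necessity, embed $\pH^{-m}A_U$ in an injective object.) By Verdier duality this means that the inductive system $\pH^m(q_{U*}q_U^*\omega_X)$ is null.
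\sk
So (B) holds if and only if, for every $y$, the system $(q_{U*}q_U^*\omega_X[-\dim y])_U$ satisfies (N1). Its cohomology lies in a range of degrees independent of $U$, so we may replace (N1) by (N3). This gives the stated criterion, because
$$\varinjlim_U\,\Hc^i(q_{U*}q_U^*\omega_X)_z=H^i\bigl(X_{(y)}\times_\X X_{(z)},pr_2^*\,\omega_X\bigr).$$
If $\X$ is smooth, we may assume it connected. Then $\omega_X\cong\La[2\dim X]$, and the last assertion follows.
\ms\nin
{\bf 4.4.~Stacks locally of finite type.} Let now $\X$ be only locally of finite type, with affine diagonal. In cases (a), (b), let $\Shv(\X)$ be the limit of the stable $\infty$-categories $\Ind D(S)$ over the affine schemes $S$ smooth over $\X$, see [AGKRRV]. Its perverse $t$-structure is right complete, and the heart $\mathcal A$ is a Grothendieck category. We claim:
$$\hbox{If (C1) holds, then $D^+{\mathcal A}\to\Shv(\X)^+$ is an equivalence.}
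\leqno(4.4.1)$$
By the dual of [Lu, 1.3.3.7], it suffices to embed any $M\in{\mathcal A}$ in some $J\in{\mathcal A}$ such that $\Hom(-,J[i])$ vanishes on $\mathcal A$ for $i>0$.
\sk
Cover $\X$ by smooth morphisms $p_\lambda:X_\lambda\to\X$ of constant relative dimension with $X_\lambda$ affine. Embed $p_\lambda^\dagger M$ in an injective object $I_\lambda$ of $\Ind\Perv(X_\lambda)$. By (3.3.2),
$$\Hom(A,I_\lambda)=\Hom(\pH^0A,I_\lambda)
\leqno(4.4.2)$$
for $A\in D(X_\lambda)$. This extends to $A\in\Ind D(X_\lambda)$, as both sides are cohomological functors taking sums to products. Put $J:=\prod_\lambda p_{\lambda\dagger}I_\lambda$. By adjunction and (4.4.2), $J$ belongs to $\pD^{\ges0}$, it has the required vanishing property, and $M\to J$ is injective on $\pH^0$. It remains to show $J\in\pD^{\les0}$.
\sk
Let $x\notin\Y_m$, and take $s$ as in (1.4). The functor $s^*$ has a left adjoint, so it commutes with products. For a special sheaf $P$ on $S$, the adjunction in (2.3), together with (2.3.1), (4.1.2) and (4.4.2), gives
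$$\Hom(P[-m],s^*J)=\textstyle\prod_\lambda\Hom(P[-m],s^*p_{\lambda\dagger}I_\lambda)=0.$$
Since $s^*J$ is a filtered colimit of objects of $D(S)$, we get $\Hc^m(s^*J)=0$ from (2.2). Thus $\Hc^mJ$ is supported on $\Y_m$, and $(\Hc^mJ)[-m]\in\pD^{\les0}$ by (4.1.1). On each affine chart $J$ is bounded below and is the colimit of its truncations $\tau_{\les m}J$. So $J\in\pD^{\les0}$, and (4.4.1) is proved.
\ms\nin
{\bf 4.5.~Proof of Corollary~1.} The stack $[Y/G]$ has affine diagonal, since $G$ is affine and $Y$ is separated. In (i) we may assume $Y$ equidimensional. The zero fiber of the moment map has dimension $2\dim Y-\dim G$ by flatness, and its fiber over $y\in Y$ has dimension $\dim Y-\dim G+h(y)$. So the locus $\{h=i\}$ has codimension $\ges i$, and Theorem~1 applies.
\sk
In (ii), property (B) is equivalent to (C1) by Theorem~2. Let $Y$ be smooth and connected. Condition (C1) for $\Zc=\X$ says that the generic stabilizer is finite. Conversely, assume this. A subtorus of dimension $i$ then acts with finite kernel on the normal space at any of its fixed points, so its fixed locus has codimension $\ges i$. Only finitely many subgroups occur as stabilizers, and (C1) follows. If $Y$ is toric, the $\Zc$ correspond to the orbit closures, and $\dim\Zc+h(\Zc)=0$. So (C1) means that $\delta\ges0$ on $[Y/G]$, that is, $\La_Y[\dim Y]$ is perverse.
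\ms\nin
{\bf 4.6.~Proof of Corollary~2.} The stack $\Bun_G$ is smooth with affine diagonal. If $G$ is semisimple and $g\ges2$, it is good by [BD, 2.1.2], so Theorem~1 and (4.4.1) apply.
\sk
In each remaining case there is a nonempty open substack on which $r>0$, and (B) fails there by Theorem~2. This is clear if the center of $G$ has positive dimension. If $g=0$, take the open point given by the trivial bundle. If $g=1$, let $T$ be a maximal torus, and consider the $T$-bundles of degree $0$ whose root line bundles are all nontrivial. These line bundles have no cohomology. So $\Bun_T\to\Bun_G$ is \'etale on this locus, and we take its image.
\ms\nin
{\bf 4.7.~Remarks.} (i) Condition (C1) is not necessary for (B). It fails for $B\G_a$, while $D(B\G_a)=D(pt)$.
\ms
(ii) Condition (C2) is not sufficient. Let $\La=\C$, let $G$ be of type $G_2$, and let $Y$ be the union of the regular and subregular nilpotent orbits. Put $\X:=[Y/G]$ and $n:=\dim\X$. Both orbits are distinguished, so $r=0$. As $Y$ is a local complete intersection, (C2) holds.
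\sk
Let $j$, $i$ be the inclusions of the open and closed points of $\X$. The transversal slice is a quotient of $\C^2$ by a finite group [Sl], so $\Hc^1j_*E=0$ for every local system $E$ on the open point. The intersection complex of $E$ is thus a sheaf placed in degree $-n$. It has no nontrivial extensions by simple objects on the closed point, which lie in degree $2-n$. The same holds in the other direction by duality, and there are no nontrivial extensions between simple objects with the same support, as the component groups are finite. So $\Perv(\X)$ is semisimple. But restriction to the closed point is a nonzero morphism of degree $2$ between the perverse sheaves $\La[n]$ and $i_*\La[n-2]$. Hence (B) fails.
\ms
(iii) For infinite $\La$, our theorems do not decide (B) for the stacks satisfying (C2) but not (C1). The proof of Theorem~3 computes stalks as inductive limits over \'etale neighborhoods, and we do not claim it for such coefficients.
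\bs\bs
\begin{thebibliography}{AGKRRV}
\bibitem[AGKRRV]{AGKRRV} D.~Arinkin, D.~Gaitsgory, D.~Kazhdan, S.~Raskin, N.~Rozenblyum and Y.~Varshavsky, The stack of local systems with restricted variation and geometric Langlands theory with nilpotent singular support, arXiv:2010.01906.
\bibitem[AHR]{AHR} J.~Alper, J.~Hall and D.~Rydh, A Luna \'etale slice theorem for algebraic stacks, Ann.\ of Math.\ 191 (2020), 675--738.
\bibitem[Ba]{Ba} O.~Barrett, The derived category of the abelian category of constructible sheaves, arXiv:2005.10859.
\bibitem[Be1]{Be1} A.~Beilinson, On the derived category of perverse sheaves, Lect.\ Notes in Math.\ 1289, Springer, 1987, 27--41.
\bibitem[Be2]{Be2} A.~Beilinson, How to glue perverse sheaves, ibid., 42--51.
\bibitem[BBD]{BBD} A.~Beilinson, J.~Bernstein and P.~Deligne, Faisceaux pervers, Ast\'erisque 100, 1982.
\bibitem[BD]{BD} A.~Beilinson and V.~Drinfeld, Quantization of Hitchin's integrable system and Hecke eigensheaves, preprint.
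\bibitem[BGS]{BGS} A.~Beilinson, V.~Ginzburg and W.~Soergel, Koszul duality patterns in representation theory, J.\ Amer.\ Math.\ Soc.\ 9 (1996), 473--527.
\bibitem[BL]{BL} J.~Bernstein and V.~Lunts, Equivariant sheaves and functors, Lect.\ Notes in Math.\ 1578, Springer, 1994.
\bibitem[LO]{LO} Y.~Laszlo and M.~Olsson, Perverse sheaves on Artin stacks, arXiv:math/0606175.
\bibitem[Lu]{Lu} J.~Lurie, Higher Algebra, 2017.
\bibitem[No]{No} M.~V.~Nori, Constructible sheaves, in Algebra, arithmetic and geometry (Mumbai, 2000), Tata Inst.\ Fund.\ Res., 2002, 471--491.
\bibitem[Qu]{Qu} D.~Quillen, The spectrum of an equivariant cohomology ring I, Ann.\ of Math.\ 94 (1971), 549--572.
\bibitem[Sa1]{Sa1} M.~Saito, Mixed Hodge modules, Publ.\ RIMS 26 (1990), 221--333.
\bibitem[Sa2]{Sa2} M.~Saito, On the definition of mixed Hodge modules, arXiv preprint, 2013.
\bibitem[Sl]{Sl} P.~Slodowy, Simple singularities and simple algebraic groups, Lect.\ Notes in Math.\ 815, Springer, 1980.
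\bibitem[Tu1]{Tu1} S.~Tubach, On the Nori and Hodge realisations of Voevodsky motives, arXiv:2309.11999.
\bibitem[Tu2]{Tu2} S.~Tubach, Mixed Hodge modules on stacks, arXiv:2407.02256.
\end{thebibliography}
\end{document}
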